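\documentclass[preprint,aps,pra]{revtex4-2}
\usepackage{amsmath}
\newcommand{\x}{{\bf x}}
\newcommand{\q}{{\bf q}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\hx}{\widehat{\bf x}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cP}{{\cal P}}
\newcommand{\ps}[1]{\big[\!\big[#1\big]\!\big]}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\rp}{r_{\parallel}}

\begin{document}

\title{Scattering function and fourth-order vertex
of a cross-linked polymer blend}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a symmetric blend of two homopolymers that is randomly
cross-linked in the mixed state. In the mean-field limit of the replica
theory we obtain the thermal scattering function at all wave vectors,
for any density of cross-links and any nonzero fraction of links between
unlike chains. The instability lies at a nonzero wave vector throughout
the gel phase. We also derive the fourth-order vertex. Near the gel point
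it is dominated by the response of the network to the composition
pattern, and it grows as the inverse distance from that point. We prove
that it makes weakly segregated lamellae unstable there, contrary to the
existing Landau theory. Square and simple cubic patterns have a lower
free energy.
\end{abstract}
\maketitle

Permanent cross-links change the way in which a polymer blend demixes.
The network opposes the separation of the components, and cooling
produces domains of finite size. This was predicted by de Gennes from an
electrostatic analogy \cite{degennes} and observed by neutron scattering
\cite{briber}. Frozen fluctuations were later included through a model of
anchored strands \cite{read} and through the analysis of simulated
networks \cite{klopper}. Related patterns in elastomers are currently
studied by continuum elasticity \cite{mannattil}.

The microscopic theories start from the Deam-Edwards ensemble \cite{deam}.
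Sfatos, Gutin and Shakhnovich \cite{sgs} applied the method of Panyukov
and Rabin \cite{panrab} to very long chains with links between unlike
monomers. They obtained the inverse scattering function by adding its
long-scale and short-scale limits, and left the fourth-order vertex as an
open question. Wald, Zippelius and Goldbart \cite{wald1,wald2} treated
nonselective links by a Landau expansion near the gel point. They found a
fourth-order vertex of order unity \cite{wald1} and concluded that a
symmetric incompressible blend forms lamellae \cite{wald2}. That vertex
omits the change of the gel order parameter caused by the pattern.
Such a feedback has been included for the liquid state of cross-linked
diblock copolymers \cite{heydt}.

In the present work we treat both regimes in one model. First we
calculate the second-order vertex without interpolation,
Eq.~(\ref{mellin}). We show that the spinodal is at a nonzero wave vector
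in the whole gel phase, and we correct the long-scale coefficient of
Ref.~\cite{sgs}. Next we derive the fourth-order vertex,
Eq.~(\ref{F4}), and evaluate it near the gel point, Eq.~(\ref{vertex}).
Finally we prove the inequality (\ref{final}), which excludes weakly
segregated lamellae in that regime. As in the earlier theories, we work
at the replica-symmetric saddle point.

The melt is incompressible, keeps its shape, and contains equal amounts
of two kinds of Gaussian chains with segment $a$. Cross-links are made
instantaneously in a stable mixed state, on average one every $N$
monomers along a chain. A fraction $\beta$ of them, $0<\beta\le1$, join
unlike chains. The chain lengths are exponentially distributed with mean
$N/\eta$. The model of Ref.~\cite{sgs} is $\beta=1$, $\eta=0$, and
nonselective links correspond to $\beta=1/2$. We measure contour lengths
in units of $N$, distances in units of $a\sqrt{N/6}$, and free energies
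in $k_BT$ per $N$ monomers. We write $k=\q^2$.

Let the two kinds feel the potentials $P\pm W$, where $W$ is conjugate to
the composition $m=(\rho_+-\rho_-)/\rho$ and the pressure $P$ enforces
incompressibility. The fields $\phi_\pm$ of Refs.~\cite{panrab,sgs} depend
on $\hx=(\x^0,\ldots,\x^n)$, where the zeroth replica is the state of
preparation. The cross-links contribute
$-(1-\beta)(\phi_+^4+\phi_-^4)/4-\beta\phi_+^2\phi_-^2/2$ to the
Hamiltonian, and the chain ends contribute $-\eta(\phi_++\phi_-)$.
With $\phi_\pm=\Phi\pm\psi$ and $\lambda=3-4\beta$, the free energy $F[W]$
is given by the stationary value of
\begin{align}
nF=\int d\hx\Big\{&(\nabla\Phi)^2+(\nabla\psi)^2
+(1+\eta+\cP)(\Phi^2+\psi^2)-2\eta\Phi\nonumber\\
&-\tfrac12(\Phi^4+\psi^4)-\lambda\Phi^2\psi^2+2\cW\Phi\psi\Big\}
-n\int d\x\,P
\label{action}
\end{align}
as $n\to0$. Here $\cW=\sum_{\alpha=1}^nW(\x^\alpha)$, $\cP$ is defined
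likewise, and integrals are taken per unit volume. The potentials of the
zeroth replica respond to $W$ only at order $n$. They change $nF$ at order
$n^2$ and are omitted.

For $W=0$ the saddle point is $\psi=P=0$, $\Phi=\phi(s)$. The variable $s$
is one quarter of the sum of the squared distances of the $\x^\alpha$ from
their center, and
\begin{equation}
s\phi''=(1+\eta)\phi-\eta-\phi^3,\qquad \phi(0)=1,\quad\phi(\infty)=u,
\quad \eta=u+u^2 .
\label{saddle}
\end{equation}
The gel phase is $0\le u<1$. The solution is known to be a mixture
$\phi=\langle e^{-cs}\rangle_c$ \cite{panrab,castillo,mao}. The random
variable $c\ge0$ is the stiffness with which a branch of the network holds
its root, and $c=0$ with probability $u$.

We now expand Eq.~(\ref{action}) in $W$. Define
$L_\lambda=-\nabla^2+1+\eta-\lambda\phi^2$. To first order
$\psi=-L_\lambda^{-1}\cW\phi$, so that
\begin{equation}
nF_2=-\langle\cW\phi|L_\lambda^{-1}|\cW\phi\rangle
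\equiv-\frac n2\sum_\q g(k)|W_\q|^2 .
\label{F2}
\end{equation}
The shift $\delta\Phi=\Phi-\phi$ and the pressure are of second order.
The shift enters as
$\delta\Phi L_3\delta\Phi+2J\delta\Phi$, and its elimination gives
\begin{equation}
nF_4=\mathop{\rm ext}_P\Big\{\int d\hx\,(\cP\psi^2-\tfrac12\psi^4)
-\langle J|L_3^{-1}|J\rangle\Big\},\qquad
J=\cW\psi-\lambda\phi\psi^2+\cP\phi .
\label{F4}
\end{equation}
After a Legendre transformation and the addition of the Flory interaction
$\chi$, the effective Hamiltonian through fourth order reads
\begin{equation}
{\cal H}[m]=\frac12\sum_\q\Big[\frac1{g(k)}-\frac{\chi N}2\Big]|m_\q|^2
+F_4[W_\q=-m_\q/g].
\label{ham}
\end{equation}
The first bracket is the inverse thermal scattering function, and the
spinodal is at $\chi N=2/\max g$.

To take the limit $n\to0$ we expand $L_\lambda^{-1}$ in powers of
$\lambda\phi^2$. Each term is a Gaussian path of contour length $d$, from a
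point $i$ to a point $j$, with $\nu$ marked points and weight
$\lambda^\nu e^{-(1+\eta)d}$. Each factor $e^{-cs}$ is proportional to
$\int d\boldsymbol\xi\prod_{\alpha=0}^n
e^{-c(\x^\alpha-\boldsymbol\xi)^2/4}$, which is a spring that ties every
replica to the same anchor $\boldsymbol\xi$. We denote by $\ps{\ldots}$ the
weighted sum over $\nu$, the segment lengths, the stiffnesses and the
anchors.

At fixed anchors the replicas are independent and Gaussian, with
covariance $2G_{ij}$ per component. Here $G$ is the Green function of a
wire with unit resistance per length, grounded through the conductances
$c$. For $n\to0$ only the zeroth replica weights the anchors. Averaging
over them therefore turns each replica into a free chain, and the
difference of the mean positions of $i$ and $j$ has variance $2D$, where
\begin{equation}
D=d-(G_{ii}+G_{jj}-2G_{ij}).
\label{D}
\end{equation}
The term of order $n$ in the average of a product of replica sums is $n$
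times the joint thermal cumulant. Equation (\ref{F2}) thus gives
\begin{equation}
g(k)=2\ps{e^{-kd}\,(1-e^{-2kG_{ij}})} .
\label{gpath}
\end{equation}
Paths without springs belong to the sol and have $G=\infty$. They contribute
$2u^2/(k+V)$, with $V=1+\eta-\lambda u^2$.

The remaining paths can be summed with the radial operators
\begin{equation}
L^{(l)}_\lambda=-s\partial_s^2-l\partial_s+1+\eta-\lambda\phi^2 ,
\end{equation}
taken with regularity at $s=0$. Differentiation shows that
$\exp[t(s\partial_s^2+l\partial_s)]e^{-cs}=(1+ct)^{-l}e^{-cs/(1+ct)}$.
This is the rule by which a conductance is carried along a wire of length
$t$, and $(1+ct)^{-1}$ is the transmitted fraction of the voltage. The
product of these fractions, divided by the total conductance at the last
point, is $G_{ij}$. Since
$c^{-l}=\int s^{l-1}e^{-cs}ds/\Gamma(l)$, we obtain
\begin{equation}
M_l(k)\equiv\ps{e^{-kd}G_{ij}^{\,l}}_{\rm gel}
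=\frac1{\Gamma(l)}\int_0^\infty ds\,s^{l-1}
\Big[\phi\,(k+L^{(l)}_\lambda)^{-1}\phi-\frac{u^2}{k+V}\Big].
\label{Ml}
\end{equation}

The derivative of Eq.~(\ref{saddle}) shows that $-\phi'>0$ is a zero mode
of $L^{(1)}_3$, so this operator is nonnegative. For real $l\ge1$ the
operator $L^{(l)}_\lambda$ is equivalent to $L^{(1)}_\lambda+(l-1)^2/4s$.
It stays strictly positive when $\lambda$ is replaced by $|\lambda|<3$.
Hence the path sums converge absolutely for ${\rm Re}\,l\ge1$, $k\ge0$.
The Mellin-Barnes representation of the exponential in Eq.~(\ref{gpath})
now yields
\begin{equation}
g(k)=\frac{2u^2}{k+V}+4kM_1(k)
-\frac1{\pi i}\int_{{\rm Re}\,l=3/2}dl\;\Gamma(-l)(2k)^lM_l(k).
\label{mellin}
\end{equation}
This is our first result. It holds for every $k$, $\eta$ and $\beta$ in
the gel phase, and it requires only one linear ordinary differential
equation with the parameter $l$.

The sol alone would demix at $k=0$, so the position of the maximum of $g$
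is not evident. With $h_0=u/V$, Eq.~(\ref{mellin}) gives
$g'(0)=4M_1(0)-2h_0^2$. For $u>0$ we use the constant $h_0$ as a trial
function in the variational principle for the inverse in Eq.~(\ref{Ml}):
\begin{equation}
M_1(0)\ge h_0^2\int ds\,(\phi-u)
\Big[\frac{2(1+\eta)}u+\lambda(\phi-u)\Big]
\ge5h_0^2\int ds\,(\phi-u).
\end{equation}
Integration of Eq.~(\ref{saddle}) gives
$\int(\phi-u)(1-\phi)(1+u+\phi)\,ds=1-u$. Because
$(1-\phi)(1+u+\phi)\le3(1-u)$, it follows that $\int(\phi-u)\,ds\ge1/3$.
Therefore $g'(0)\ge14h_0^2/3>0$. For $u=0$ we have $g'(0)=4M_1(0)>0$
directly. Since $g\to0$ at large $k$, the spinodal is at a nonzero wave
vector in every gel of this family.

For the model of Ref.~\cite{sgs}, $u=0$ and $\lambda=-1$, the slope can be
enclosed without solving Eq.~(\ref{saddle}). Put $I_p=\int\phi^pds$.
Multiplying Eq.~(\ref{saddle}) by $\phi'$, $\phi$ and $s\phi'$ and
integrating, we find $\int\phi'^2ds=1/2$ and $6I_2-5I_4=2$. The Schwarz
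inequality gives $I_2\ge1/2$, while
$\langle\phi|L_3^{(1)}|\phi\rangle=1/2-2I_4\ge0$ gives $I_2\le13/24$.
Also $I_6\le2I_4/3$ by convexity, because $I_p$ is the mean inverse of a
sum of $p$ independent stiffnesses.

For $L=L_{-1}^{(1)}\ge1$ we have $L\phi=-\phi'+2\phi^3$. Hence
$d_1\equiv\langle\phi|L\phi\rangle=1/2+2I_4$ and
$d_2\equiv\|L\phi\|^2=3/2+4I_6$. A trial function proportional to $\phi$
gives a lower bound, and $L^{-1}\le1$ applied to its residual gives an
upper bound:
\begin{equation}
\frac5{18}\le\frac{I_2^2}{d_1}\le M_1(0)
\le I_2-\frac{(d_1-I_2)^2}{d_2-d_1}<0.362 .
\end{equation}
We restore the units and normalize the short-scale term to $a^2q^2/24$, as
in Ref.~\cite{sgs}. The long-scale term is then $C/(a^2N^2q^2)$ with
$C=3/[4M_1(0)]$, so that $2.07<C\le2.70$. This excludes the value 1.66
given there.

We turn to the neighborhood of the gel point, $\epsilon=1-u\ll1$ at fixed
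$\beta$. We write $\phi=u+\epsilon y$ and measure squared distances and
contour lengths in units of $1/(3\epsilon)$. To leading order we recover
the scaling function of Ref.~\cite{castillo},
\begin{equation}
sy''=y-y^2,\qquad y=\langle e^{-s/r}\rangle_r,\qquad
r=\ell+\rp,\qquad \rp=\frac{r'r''}{r'+r''}.
\label{y}
\end{equation}
Here $\ell$ is exponential with unit mean, and $r',r''$ are independent
copies of $r$. Put $Y_p=\int y^pds$, so that
$Y_2=\langle\rp\rangle_r$ and $Y_1=\langle r\rangle_r=1+Y_2$. The same
integrations as before give $\int y'^2ds=1/3$ and $9Y_2-8Y_3=3$.
The operator $H_1=-\partial_ss\partial_s+1-2y$ has the positive zero mode
$-y'$, so $\langle y|H_1|y\rangle=1/2-Y_3\ge0$. With the Schwarz
inequality and $\rp^2\le r'r''/4$, we find
\begin{equation}
\tfrac34\le Y_2\le\tfrac79,\qquad \langle\rp^2\rangle_r\le Y_1^2/4 .
\label{Y}
\end{equation}

Let $K=2k/(3\epsilon)$, which is twice the squared wave vector in the new
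units. Keeping one factor $\epsilon y$ in Eq.~(\ref{gpath}) gives
\begin{equation}
g=\frac2{1+\eta-\lambda}-\frac{6\epsilon}{(4\beta)^2}
\Big[\frac K2+2\langle e^{-Kr}\rangle_r\Big]+o(\epsilon).
\end{equation}
This is the scaling form of Ref.~\cite{wald2}, now for every $\beta$.
The bracket is convex, and the instability occurs where
$\langle re^{-Kr}\rangle_r=1/4$. Jensen's inequality and Eq.~(\ref{Y}) give
\[
\langle re^{-r}\rangle_r\ge\tfrac14e^{-Y_2}+\tfrac12Y_2e^{-49/48}>0.253 .
\]
The unstable shell therefore has $K>1$.

In Eq.~(\ref{F4}) the operator $L_\lambda$ tends to $4\beta$, whereas
$L_3\simeq3\epsilon H$, with $H=-\nabla^2+1-2y$, becomes soft. Thus
$\psi\simeq-\cW/4\beta$ and $J\simeq\cP-3\cW^2/(4\beta)^2$. The last term
of Eq.~(\ref{F4}) dominates, and after a rescaling of $P$,
\begin{equation}
F_4\simeq\frac{3f_4}{(4\beta)^4\epsilon},\qquad
nf_4=-\mathop{\rm ext}_P\langle\cW^2-\cP|H^{-1}|\cW^2-\cP\rangle .
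\end{equation}
From now on the paths are those of $H^{-1}$. They have weight
$2^\nu e^{-d}$ and carry $\nu$ springs with independent resistances
$r_1,\ldots,r_\nu$. We express the cumulants through thermal covariances
and replace $P$ by $W^2-P$. This gives
\begin{equation}
f_4=\mathop{\rm ext}_P\ps{2\,\Cov(W_i,W_j)^2
-\Cov(2\langle W_i\rangle W_i-P_i,\,2\langle W_j\rangle W_j-P_j)} .
\end{equation}

For a pattern on the unstable shell the averages are Gaussian integrals.
Introduce
\[
\gamma=KG_{ij},\quad a_i=e^{-KG_{ii}},\quad h(\gamma)=(e^\gamma-1)(e^\gamma-3),
\]
and let all further path sums run over $\nu\ge1$. Then
\begin{align}
f_4={}&\frac2{1+K}\Big(\sum_\q|W_\q|^2\Big)^2
+4\sum_{\Q\ne0}|(W^2)_\Q|^2\,\frac{T_Q^2}{U_Q}\nonumber\\
&+2\Big[\!\Big[a_ia_j\!\!\sum_{\q_1+\q_2=\q_3+\q_4=\Q}\!\!
W_{\q_1}W_{\q_2}W^*_{\q_3}W^*_{\q_4}\,e^{-Q^2D}\,
h(\gamma\cos\theta_{13})\Big]\!\Big],
\label{vertex}
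\end{align}
where $\theta_{13}$ is the angle between $\q_1$ and $\q_3$, and
\[
T_Q=\ps{a_ie^{-Q^2(G_{jj}+D)}(e^{Q^2G_{ij}}-1)},\qquad
U_Q=\frac1{1+Q^2}+\ps{e^{-Q^2d}(1-e^{-2Q^2G_{ij}})}.
\]
The first term comes from $\nu=0$. It has the nonlocal form known for
random copolymers \cite{shakgut,fml} and does not distinguish between
patterns. The second term comes from the pressure and the third from the
gel. At $\Q=0$ the terms linear in $\gamma$ cancel between $\pm\q_3$.
The rest converges because $H_1+1/4s$ is strictly positive.

Consider two perpendicular waves,
$W=2A\cos\q_A\!\cdot\x+2B\cos\q_B\!\cdot\x$. We put $E=e^{-KD}$ and label
$T,U$ by 1 for $Q^2=K$ and by 2 for $Q^2=2K$. Since $h(0)=0$,
Eq.~(\ref{vertex}) becomes $f_4=8[V_s(A^4+B^4)+V_cA^2B^2]$, with
\begin{align}
V_s&=\frac1{1+K}+\frac12\ps{a_ia_j\{(1+E^2)h(\gamma)+h(-\gamma)\}}
+\frac{T_2^2}{U_2},\nonumber\\
V_c&=\frac2{1+K}+2\ps{a_ia_jEh(\gamma)}+\frac{8T_1^2}{U_1}.
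\end{align}
Suppose that the lamellar state $B=0$ is stationary with respect to $A$.
The coefficient of $B^2$ in the Hamiltonian is then a positive multiple of
$A^2\Delta$, where $\Delta=V_c-2V_s$. We shall prove that $\Delta<0$ for
all $K\ge1$.

Put $z=e^{-\gamma}$ and $\int X\,d\mu=\ps{e^{-Kd}X}$. Equation (\ref{D})
gives $a_ia_jE=e^{-Kd}z^2$. Moreover
$h(\gamma)+h(-\gamma)=4(\cosh\gamma-1)^2\ge0$, so that
$(1-E)^2h(\gamma)+h(-\gamma)\ge E(2-E)h(-\gamma)$. Hence
\begin{equation}
\Delta\le-\int(2-E)z^2(1-z)(3-z)\,d\mu+\frac{8T_1^2}{U_1}-\frac{2T_2^2}{U_2},
\label{step1}
\end{equation}
where $T_1=\int z(1-z)\,d\mu$ and $U_1=(1+K)^{-1}+\int(1-z^2)\,d\mu$.

The two end segments of a path do not affect $z$ or $E$, and they can be
integrated out of $T_2=\int a_jE(1-z^2)\,d\mu$ and of $U_2$. Let $t$ be the
contour length between the first and the last spring. Let $R/K$ be the
effective resistance between these points, and put $v=e^{-R/2}$. Then
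$KD=Kt-R$. In $T_2$ we symmetrize between the two ends and bound the
arithmetic mean by the geometric mean. With $\omega=(1+K)/(1+2K)$ this gives
\[
T_2\ge\omega\int Evz(1-z^2)\,d\mu,\qquad
U_2=\omega^2\Big[\frac{1+2K}{(1+K)^2}+\int Ev^2(1-z^4)\,d\mu\Big].
\]
Choose $w=2T_1/U_1>0$. Then $8T_1^2/U_1=8wT_1-2w^2U_1$ and
$2T_2^2/U_2\ge2wT_2/\omega-w^2U_2/2\omega^2$. Equation (\ref{step1}) becomes
\begin{align}
\Delta&\le-w^2\frac{K+3/2}{(1+K)^2}-\int f\,d\mu,\label{step2}\\
f&=(2-E)z^2(1-z)(3-z)-2wz(1-z)[4-Ev(1+z)]\nonumber\\
&\quad+w^2[2(1-z^2)-\tfrac12Ev^2(1-z^4)].\nonumber
\end{align}
It remains to bound the integral from below. We treat $\nu\ge2$ and
$\nu=1$ separately.

For $\nu\ge2$ put $\zeta=1-z$ and $b=1+z$. Completing the square gives
$f\ge-w^2\Psi$, where
\begin{align}
\Psi&=\frac{\zeta(4-Evb)^2}{(2-E)(3-z)}-2\zeta b+\tfrac12Ev^2(1-z^4)
\nonumber\\
&=\frac{2\zeta}{2+\zeta}\Big[\zeta^2+\tfrac14Ev^2b\zeta^3
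+\frac{E}{2-E}(2-vb)^2\Big].
\label{Psi}
\end{align}
We have $Ev^2\le1$ and $E/(2-E)\le1/(1+2KD)$. Let $S=K(r_1+r_\nu)$.
Removing the inner springs can only increase the resistance, so
$1/R\ge1/(Kt)+1/S$. Therefore $KD\ge R^2/(S-R)$.

To estimate the last term of Eq.~(\ref{Psi}), define
\[
\sigma=0.53/b,\qquad \sigma'=\sigma+\sigma^2/4,\qquad
I=2-2\sigma'[1+\ln(b/2\sigma')].
\]
The number $I$ is the maximum of $2-be^{-R/2}-\sigma'R$ over real $R$, and
$I\ge0$. Thus $X=\max(0,2-vb-\sigma R)$ obeys $X\le I+\sigma^2R/4$.
It also obeys $X\le1$, because $be^{-R/2}+R/2b\ge(1+2\ln b)/b\ge1$ for
$1\le b\le2$. Together these give $X^2\le I^2+\sigma^2R/2$. By the Schwarz
inequality,
\[
(2-vb)^2\le\Big[X^2+\frac{\sigma^2}2(S-R)\Big]
\Big[1+\frac{2R^2}{S-R}\Big]
\le\Big(I^2+\frac{\sigma^2S}2\Big)(1+2KD).
\]
With $\kappa=2\zeta/[(2+\zeta)\gamma]$ and $\gamma=-\ln(1-\zeta)$, we obtain
\begin{equation}
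\Psi/\gamma\le\kappa\,(\zeta^2+\tfrac14b\zeta^3+I^2)+\tfrac12\kappa\sigma^2S
\le0.523+0.0362\,S .
\label{linear}
\end{equation}
Both coefficients are elementary functions of $\zeta$ on $(0,1)$.
The first has two local maxima, $0.5193$ at $\zeta=0$ and $0.5218$ near
$\zeta=0.78$. The maximum of the second is $0.0361$, near $\zeta=0.58$.

The sums of $\gamma$ and $\gamma S$ follow from the rule that led to
Eq.~(\ref{Ml}), with $l=1$. The operator $\Pi=K(K+H_1)^{-1}$ has norm one
and leaves $y'$ unchanged. With
$\tilde y=\langle re^{-s/r}\rangle_r=\int_s^\infty y$, we have
\[
\int_{\nu\ge2}\gamma\,d\mu=\frac{4\langle y|\Pi|y\rangle}{(1+K)^2},\qquad
\int_{\nu\ge2}\gamma S\,d\mu=\frac{8K\langle\tilde y|\Pi|y\rangle}{(1+K)^2}.
\]
The first matrix element is at most $Y_2\le7/9$. For the second we use
$\langle\tilde y|-y'\rangle=Y_1-Y_2=1$ and $\langle y|-y'\rangle=1/2$.
Equation (\ref{Y}) gives
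$\langle r^2\rangle_r=2+2Y_2+\langle\rp^2\rangle_r\le352/81$, so that
\[
\|\tilde y\|^2=\langle r'r''\rp\rangle_r\le\tfrac12Y_1\langle r^2\rangle_r<3.863 .
\]
Separating the zero mode, we find
$\langle\tilde y|\Pi|y\rangle\le3/2+[(\|\tilde y\|^2-3)(Y_2-3/4)]^{1/2}<1.655$.
Equation (\ref{linear}) now gives
\begin{equation}
\int_{\nu\ge2}f\,d\mu\ge-w^2\,\frac{1.628+0.480K}{(1+K)^2}.
\label{many}
\end{equation}

The paths with $\nu=1$ have total weight $2/(1+K)^2$, with $E=v=1$ and
$z=e^{-K\ell-K\rp}$. Suppose that $z=z_0\xi$, where $\xi$ is a product of
$p$ independent uniform variables on $(0,1)$. We average $f$ over $\xi$ and
complete the square. The average is at least $-w^2\delta_p(z_0)$, where
\[
\delta_p(z_0)=\frac{(3/2^p-4z_0/3^p+z_0^2/4^p)^2}{3/3^p-4z_0/4^p+z_0^2/5^p}
-\frac12\Big(3-\frac{4z_0^2}{3^p}+\frac{z_0^4}{5^p}\Big).
\]
On $0<z_0\le1$ these rational functions obey
\[
\delta_1\le-0.065-0.318\ln z_0,\qquad \delta_2\le3/16 .
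\]
Indeed, the local maxima of $\delta_1+0.318\ln z_0$ are $-0.0653$ at
$z_0=1$ and $-0.0663$ near $z_0=0.255$, and $\delta_2$ is largest at
$z_0=0$.

For $K\ge1$ the Laplace transform shows that $K\ell$ is distributed as a
unit exponential plus an independent remainder. The remainder is zero
with probability $1/K$, and otherwise it is a copy of $K\ell$. In the first
case we use $p=1$ with $-\ln z_0=K\rp$, whose mean is at most $7K/9$. In the
second case we split off another unit exponential and use $p=2$. Therefore
\begin{equation}
\int_{\nu=1}f\,d\mu\ge-w^2\,\frac{0.870-0.505/K}{(1+K)^2}.
\label{one}
\end{equation}
Adding Eqs.~(\ref{step2}), (\ref{many}) and (\ref{one}), we arrive at
\begin{equation}
\Delta\le\frac{w^2}{(1+K)^2}\Big(0.998-0.520K-\frac{0.505}K\Big)
<-\frac{0.026\,w^2}{(1+K)^2}<0 .
\label{final}
\end{equation}
Since the unstable shell has $K>1$, this completes the proof.

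Close enough to the gel point, then, weakly segregated lamellae are
unstable to a perpendicular wave for every $\beta$. For $M=1,2,3$
perpendicular waves of equal amplitude and fixed total intensity, the
quartic energy is proportional to $V_s+(M-1)\Delta/2M$. The square pattern
thus lies below the lamellae. The simple cubic pattern, in which both
kinds of domains are connected in three dimensions, lies lower still.
Because $\Delta\ne0$, the vertex does grow as $1/\epsilon$ and exceeds the
term of order unity kept in Ref.~\cite{wald1}. The conclusion also applies
to the monodisperse chains of Ref.~\cite{wald2}. Their Landau functional has
the same cubic coupling and the same operator $H$, and their critical wave
vector corresponds to $K\simeq1.07$.

These results concern the mean-field limit, in which the chains are made
long before the gel point is approached \cite{degennes77}. Frozen
fluctuations may limit the range of the order \cite{read,wald1}. We have not
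determined which pattern has the lowest free energy of all. Far from the
gel point, Eqs.~(\ref{mellin}) and (\ref{F4}) remain valid, but we have
evaluated neither the numerical position of the peak nor the sign of
$\Delta$. Their evaluation would show whether lamellae return as the
network becomes denser, and at what density of cross-links.

\end{document}
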